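\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\db}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{On Abramov extensions of $\F_p^\omega$-systems of order $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Candela, Gonz\'alez-S\'anchez and Szegedy that an ergodic $\F_p^\omega$-system of order $k$ always has a minimal distal Abramov extension of order at most $k$. The only structural input is the basic description of a Host--Kra factor as an abelian group extension of the preceding one.
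\end{abstract}
\maketitle

\section{Introduction}

Host and Kra \cite{HK} attached to an ergodic system an increasing sequence of factors $Z_k$, which control its uniformity seminorms. A system that coincides with its factor $Z_k$ is said to be \emph{of order $k$}. For actions of $\F_p^\omega=\bigoplus_{n\geq 1}\F_p$, with $p$ prime, describing such systems is the ergodic counterpart of the inverse problem for the Gowers norms on $\F_p^n$, solved by Tao and Ziegler \cite{TZ1,TZ2}.

The model examples are the \emph{Abramov systems of order at most $k$}, those in which the phase polynomials of degree at most $k$ span a dense subspace of $L^2$. Bergelson, Tao and Ziegler \cite{BTZ} proved that for $k<p$ there are no other ergodic $\F_p^\omega$-systems of order $k$, and they conjectured this for all $k$. The range was enlarged to $k\leq p+1$ in \cite{CGSS-p}, but Jamneshan, Shalom and Tao refuted the conjecture for $p=2$ and $k=5$ \cite{JST2}. They asked in \cite{JST1} whether it can be rescued by passing to an extension. Candela, Gonz\'alez-S\'anchez and Szegedy showed that it can \cite[Theorem 1.3]{CGSS}.

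\begin{theorem}\label{thm:intro}
Let $(X,\mu)$ be an ergodic $\F_p^\omega$-system of order $k$. Then $(X,\mu)$ is a factor of an Abramov system $(Y,\nu)$ of order at most $k$, where $Y$ is a minimal distal topological $\F_p^\omega$-system and $\nu$ is an ergodic invariant Borel probability measure on $Y$.
\end{theorem}

We know of two earlier proofs. The original one combines three substantial results: the representation of Host--Kra factors as compact nilspaces \cite{CS}, the $p$-homogeneity of these nilspaces \cite{CGSS-p}, and the existence of a fibration onto each of them from a universal nilspace \cite{CGSS-aff}. The second, due to Jamneshan, Shalom and Tao \cite{JST3}, produces Abramov extensions for all groups of bounded exponent. It builds towers of polynomial cocycles by an induction that has to maintain exactness, large spectrum and purity.

The proof given here uses none of this. Nor does it use the main theorems of \cite{BTZ} or any inverse theorem for the Gowers norms. It starts from the basic properties of cube measures and from the first step of the Host--Kra theory (Theorem \ref{thm:HK}), which hold for every countable abelian group.

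There are two stages. In the first we let $\Z^\omega$ act instead of $\F_p^\omega$, and we express $X$ as a function $\pi$ of equidistributed polynomials of degrees $1,\ldots,k$ with values in powers of the $p$-adic integers (Proposition \ref{prop:cover}). In the second we return to $\F_p^\omega$ by restricting these polynomials to the fundamental domain $\{0,\ldots,p-1\}^\omega$. This ruins the degree bound, since carries create non-zero derivatives of order $k+1$. The main observation is that \emph{all these derivatives are periods of $\pi$}, as one sees by writing a dual function as an average over a well-chosen cube (Lemma \ref{lem:dual}). Dividing out the periods leaves a polynomial of degree at most $k$ on $\F_p^\omega$, and $Y$ is its orbit closure.

Several of the ideas come from earlier work. The closest to the first stage is \cite{JST1}: Proposition \ref{prop:cover} is a version of the Weyl extension theorem \cite[Corollary 1.7]{JST1}, and Lemma \ref{lem:torsion} is a case of \cite[Theorem 1.4]{JST1}. Restriction to a fundamental domain is used in \cite{JST1}, with a loss in the degree, and it is the basis of $p$-homogeneity in \cite{CGSS-p}. The choice of $Y$ as the orbit closure of a polynomial is from \cite{CGSS}. Proposition \ref{prop:cob} is a measurable $p$-adic form of Szegedy's splitting theorem for free nilspaces \cite[Theorem 5]{Sz} (see also \cite[Theorem 4.1]{CGSS-free}); its proof combines his lifting of generators with a passage to an open subgroup, as in \cite{BTZ}. Lemma \ref{lem:equi} adapts the familiar equidistribution argument for polynomials of high rank \cite{BFHHL,GT}, and the use of dual functions to obtain continuity goes back to \cite{HKM}. All these steps are proved below. What we believe to be new is the way Lemma \ref{lem:dual} recovers the sharp degree, together with the short route to Proposition \ref{prop:cover}.

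Section \ref{sec:cubes} recalls the background. Section \ref{sec:cocycles} proves the one cohomological fact that we need, and Section \ref{sec:cover} uses it to complete the first stage. The second stage occupies Section \ref{sec:main}.

\section{Cube measures and the top structure group}\label{sec:cubes}

\noindent We write $\Gamma=\F_p^\omega$ and $\Lambda=\Z^\omega=\bigoplus_{n\geq1}\Z$, and we regard $\Gamma$-systems as $\Lambda$-systems through reduction modulo $p$. Probability spaces are standard, compact groups are metrizable and carry their Haar probability measure, and identities between measurable functions hold almost everywhere.

Let $G$ be a countable abelian group. For a map $f$ from a $G$-system, or from $G$ itself, to an abelian group, put $\partial_gf=f\circ T^g-f$. We call $f$ a \emph{polynomial of degree at most $\ell$} if all its $(\ell+1)$-fold derivatives vanish. A \emph{phase polynomial} is a polynomial with values in the unit circle. By Newton's formula, the polynomials of degree at most $\ell$ from $\Z^m$ or $\Lambda$ to an abelian group $A$ are exactly the maps
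\begin{equation}\label{eq:newton}
t\mapsto\sum_{|a|\leq\ell}\binom{t}{a}u_a,\qquad\text{where } \binom ta=\prod_i\binom{t_i}{a_i}\text{ and the }u_a\in A\text{ are arbitrary}.
\end{equation}

We denote by $\E_g$ the limit, along a fixed non-principal ultrafilter, of the averages over a fixed F{\o}lner sequence in $G$. For $h\in G^n$ we set $\E_h=\E_{h_n}\cdots\E_{h_1}$. These means are translation invariant.

Let $(X,\mu)$ be an ergodic $G$-system and let $\db n=\{0,1\}^n$. The \emph{cube measures} $\mu^{[n]}$ on $X^{\db n}$ are defined by $\mu^{[0]}=\mu$ and $\mu^{[n]}=\int\mu_s\times\mu_s\,ds$, where $\mu^{[n-1]}=\int\mu_s\,ds$ is the ergodic decomposition for the diagonal action. Thus an invariant function takes the same value on the two halves $\bx',\bx''$ of almost every $\bx\in X^{\db n}$. The cube measures of a $\Gamma$-system do not change when it is viewed as a $\Lambda$-system. By the mean ergodic theorem, for bounded functions $f_v$ we have
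\begin{equation}\label{eq:cube}
\int\prod_{v\in\db n}f_v(x_v)\,d\mu^{[n]}(\bx)=\E_{h\in G^n}\int\prod_{v\in\db n}f_v(T^{v\cdot h}x)\,d\mu(x).
\end{equation}
Taking $f_v=f$ for even $|v|=v_1+\cdots+v_n$ and $f_v=\overline f$ for odd $|v|$ gives $\|f\|_{U^n}^{2^n}$. We use the following standard facts \cite[\S\S3--4]{HK}, \cite[Appendix A]{BTZ}.
\begin{itemize}
\item Factor maps send cube measures to cube measures. The measure $\mu^{[n]}$ is invariant under permutations of $v_1,\ldots,v_n$, and under applying $T^g$ at all vertices of a face $\{v_i=1\}$.
\item The quantity $\|f\|_{U^n}$ is a seminorm bounded by $\|f\|_{L^{2^n}}$, and \eqref{eq:cube} is at most $\prod_v\|f_v\|_{U^n}$ in modulus.
\item We have $\|f\|_{U^n}=0$ if and only if $\E(f|Z_{n-1})=0$. The factor $Z_{n-1}$ is a system of order $n-1$, and $Z_0$ is trivial.
\end{itemize}

For a map $F$ from $X$ to a compact abelian group, put
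\[
d^nF(\bx)=\sum_{v\in\db n}(-1)^{n-|v|}F(x_v).
\]
If $d^nF=0$ almost everywhere for $\mu^{[n]}$, then $F$ is a polynomial of degree less than $n$. Indeed, differentiating this identity by $T^{g_i}$ on the face $\{v_i=1\}$, for $i=1,\ldots,n$ in turn, leaves only $\partial_{g_1}\cdots\partial_{g_n}F(x_{(1,\ldots,1)})=0$.

Our starting point is \cite[Propositions 6.3 and 6.4]{HK}. For general $G$ see \cite[\S\S3--4]{BTZ} or \cite[Proposition 1.16]{Sh}.

\begin{theorem}\label{thm:HK}
Let $X$ be an ergodic $G$-system of order $k\geq1$, and let $Z=Z_{k-1}$. Then $X$ is a skew product $Z\times U$, with $U$ a compact abelian group and $T^g(z,u)=(T^gz,u+\sigma_g(z))$. Moreover the cocycle $\sigma$ has type $k$. That is, if $\phi:X\to U$ is the second coordinate, there is a Borel map $\Phi:Z^{\db k}\to U$ such that
\[
I(\bx)=d^k\phi(\bx)-\Phi(\bz)
\]
is an invariant function on $(X^{\db k},\mu^{[k]})$, where $\bz$ is the projection of $\bx$ to $Z^{\db k}$.
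\end{theorem}

\begin{lemma}\label{lem:torsion}
If $G=\Gamma$ then $pU=0$. Hence $U$ is a product of at most countably many copies of $\F_p$.
\end{lemma}

\begin{proof}
Fix $u\in U$, and let $S$ be the transformation of $X^{\db{k-1}}$ that adds $u$ at the vertex $0$. It commutes with the diagonal action. For bounded $f$, the function $f(z,\cdot+u)-f(z,\cdot)$ is orthogonal to $Z$, so its $U^k$ seminorm vanishes. Hence $S\times\mathrm{id}$ preserves $\mu^{[k]}=\int\mu_s\times\mu_s\,ds$. As the two halves of a cube lie in the same ergodic component, $S$ preserves almost every $\mu_s$.

Let $f$ be an eigenfunction of such a $\mu_s$. By ergodicity $f\circ S=cf$ for a constant $c$. Also $f^p$ is invariant, because $p\Gamma=0$, so $f^p$ is constant and $c^p=1$. Thus $S^p$ fixes every eigenfunction. The invariant functions of $\mu_s\times\mu_s$ lie in the closed span of products of eigenfunctions, so $S^p\times\mathrm{id}$ fixes $I$. But it visibly changes $I$ by $\pm pu$. Therefore $pu=0$. The last claim follows by duality.
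\end{proof}

\section{Cocycles on graded $p$-adic groups as coboundaries}\label{sec:cocycles}

\noindent No dynamics is involved in this section. We write $\Zp$ for the group of $p$-adic integers.

\begin{defn}
A \emph{graded group} is a product $H=H_1\times\cdots\times H_r$ in which each $H_\ell$ is a product of at most countably many copies of $\Zp$ (possibly none). A map $q=(q_1,\ldots,q_r)$ into $H$ is a \emph{graded polynomial} if each $q_\ell$ has degree at most $\ell$. The restrictions to $\db n$ of the graded polynomials $\Z^n\to H$ are called \emph{cubes}. They form a compact group $C^n=C^n(H)$.
\end{defn}

By \eqref{eq:newton}, the cubes are the sums of terms $u\prod_{i\in S}v_i$ with $u\in H_\ell$ and $|S|\leq\ell$. One may equally use $1-v_i$ in place of $v_i$. Call a pair $(u,\alpha)$ \emph{admissible} if, for some $\ell$, we have $u\in H_\ell$ and $\alpha$ is a face of $\db n$ of codimension $\min(\ell,n)$. The cubes $u1_\alpha$ with $(u,\alpha)$ admissible generate $C^n$. Restriction to a $j$-dimensional face maps $C^n$ onto $C^j$.

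For $n\geq1$, write a cube as the pair $(a,b)$ of its restrictions to $v_n=0$ and $v_n=1$. Such a pair is a cube exactly when $a\in C^{n-1}$ and each $(b-a)_\ell$ has degree at most $\ell-1$. So the triples $(a,b,b')$ in which every pair is a cube form a compact group $E^n$, and each pair maps $E^n$ onto $C^n$.

\begin{defn}
An \emph{$n$-cocycle} on $H$ is a measurable function $\rho:C^n\to\F_p$ that is invariant under permutations of $v_1,\ldots,v_n$ and, if $n\geq1$, satisfies
\begin{equation}\label{eq:concat}
\rho(a,b)+\rho(b,b')=\rho(a,b')\qquad\text{for almost every }(a,b,b')\in E^n.
\end{equation}
\end{defn}

Exchanging $a$ and $b$ in \eqref{eq:concat} and adding gives $\rho(b,a)=-\rho(a,b)$. So a cocycle changes sign under each reflection $v_i\mapsto1-v_i$. The functions $d^nF$ are cocycles, and we now show that there are no others.

\begin{proposition}\label{prop:cob}
Every $n$-cocycle $\rho$ on a graded group $H$ equals $d^nF$ for some measurable $F:H\to\F_p$.
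\end{proposition}

\begin{proof}
Let $\|F\|$ be the measure of $\{F\neq0\}$. We shall use twice that
\begin{equation}\label{eq:rigid}
d^nF=0\ \text{ and }\ \|F\|<2^{-n}\quad\Longrightarrow\quad F=0.
\end{equation}
To see this, take a random cube $c$ and condition on $c(0)$. Each other vertex is still uniformly distributed in $H$. So with positive conditional probability $F$ vanishes at all of them, which forces $F(c(0))=0$.

We argue by induction on $n$, for all $H$ at once. The case $n=0$ is trivial, so let $n\geq1$.

\smallskip
\emph{Step 1: derivatives of $\rho$.} We claim that for $u\in H_\ell$ there is $F_u:H\to\F_p$ such that, whenever $(u,\alpha)$ is admissible,
\begin{equation}\label{eq:face}
\rho(c+u1_\alpha)-\rho(c)=\sum_{v\in\alpha}(-1)^{n-|v|}F_u(c(v)),
\end{equation}
and that we can arrange $F_0=0$ and $\|F_u\|\to0$ as $u\to0$.

Both sides transform in the same way under permutations and reflections, so it suffices to treat $\alpha=\{v_1=\cdots=v_j=1\}$, with $j=\min(\ell,n)$. Let $R(c)$ be the left side. Split cubes into pairs along a direction $i\leq j$, so that $u1_\alpha=(0,b_0)$ for some $b_0$. Applying \eqref{eq:concat} to $(a',a,b)$ and to $(a',a,b+b_0)$ gives $R(a',b)=R(a,b)$. Thus $R$ is invariant under adding any cube that vanishes on $\{v_i=1\}$. Expanding in the variables $1-v_i$, we see that a cube vanishing on $\alpha$ is a sum of such cubes, with $i\leq j$. Hence $R(c)=\rho_u(c|_\alpha)$ for a function $\rho_u$ on $C^{n-j}$.

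This function is an $(n-j)$-cocycle. Indeed, $1_\alpha$ does not depend on $v_{j+1},\ldots,v_n$, so $R$ is symmetric in these variables and, if $j<n$, satisfies \eqref{eq:concat}; and restriction to $\alpha$ maps $E^n$ onto $E^{n-j}$. By induction $\rho_u=d^{n-j}F_u$, which is \eqref{eq:face}.

Under convergence in measure, the functions $H\to\F_p$ and the $(n-j)$-cocycles form Polish groups. The homomorphism $d^{n-j}$ between them is continuous and surjective, hence open by the open mapping theorem. Since $\rho_u\to0$ in measure as $u\to0$, we can choose the $F_u$ as claimed.

Note that for the cocycle $d^nF$, equation \eqref{eq:face} holds with $\partial_uF$ in the role of $F_u$. Therefore
\begin{equation}\label{eq:kill}
\text{if }\partial_uF=F_u\text{, then }\rho-d^nF\text{ is invariant under }u1_\alpha\text{ for all admissible }(u,\alpha).
\end{equation}

\smallskip
\emph{Step 2: reduction to locally constant $\rho$.} Applying \eqref{eq:face} successively to the faces in a partition of $\db n$ gives
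\begin{equation}\label{eq:full}
\rho(c+u)-\rho(c)=d^nF_u(c).
\end{equation}
For general $u=u_1+\cdots+u_r\in H$ put $F_u=\sum_\ell F_{u_\ell}(\cdot+u_1+\cdots+u_{\ell-1})$. Then \eqref{eq:full} still holds, and still $\|F_u\|\to0$ as $u\to0$. Choose an open subgroup $H'=\prod_\ell H'_\ell$ on which $\|F_u\|<2^{-n}/3$. By \eqref{eq:full} and \eqref{eq:rigid},
\[
F_{u+u'}(\eta)=F_u(\eta)+F_{u'}(\eta+u)\qquad(u,u'\in H').
\]
In particular $u\mapsto F_u$ is continuous in measure on $H'$, so we may take $F_u(\eta)$ to be jointly measurable. In each of the finitely many cosets of $H'$, choose a point $\eta$ at which the last identity holds for almost all $(u,u')$, and set $F(\eta+u)=F_u(\eta)$ for $u\in H'$. Then $\partial_{u'}F=F_{u'}$ for almost every $u'\in H'$, and by continuity for all $u'\in H'$. By \eqref{eq:kill}, the cocycle $\rho-d^nF$ is invariant under an open subgroup of $C^n$. So we may assume that $\rho$ is locally constant.

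\smallskip
\emph{Step 3: removing one copy of $\Zp$ at a time.} A locally constant cocycle involves only finitely many of the copies of $\Zp$ in $H$. We discard the others and induct on the number that remain. If none remain then $\rho$ is constant, and it is $0$ by \eqref{eq:concat}.

Otherwise let $e$ be the generator $1$ of one copy, and take $F_e$ from Step 1. By \eqref{eq:full} the function $d^nF_e$ is locally constant, so $d^n\partial_uF_e=0$ for small $u$. As $\|\partial_uF_e\|\to0$, it follows from \eqref{eq:rigid} that $F_e$ is locally constant. For $\eta$ in the product of the other copies and an integer $t\geq0$, put
\[
F(\eta+te)=\sum_{0\leq i<t}F_e(\eta+ie).
\]
If $F_e$ has period $p^m$ in the direction $e$, then $F$ has period $p^{m+1}$, because its values lie in $\F_p$. So $F$ extends to a locally constant function on $H$ with $\partial_eF=F_e$. By \eqref{eq:kill}, the locally constant cocycle $\rho-d^nF$ does not involve the copy $\Zp e$. This completes the induction.
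\end{proof}

\section{Systems of order $k$ as images of uniform $p$-adic polynomials}\label{sec:cover}

\noindent Let $(\Omega,\theta)$ be an ergodic $\Lambda$-system and let $P:\Omega\to H$ be a graded polynomial. The function $\partial_{h_1}\cdots\partial_{h_\ell}P_\ell$ is invariant, so it is a constant $\beta_\ell(h_1,\ldots,h_\ell)\in H_\ell$. Since $\partial_{h+h'}=\partial_h+\partial_{h'}+\partial_h\partial_{h'}$, this constant is additive in each variable. We call $\beta_1,\ldots,\beta_r$ the \emph{leading forms} of $P$.

\begin{defn}\label{def:uniform}
We say that $P$ is \emph{uniform} if, for every $\ell$ and every non-trivial character $\chi$ of $H_\ell$, the quantity $\|\chi\circ P_\ell\|_{U^\ell}^{2^\ell}=\E_{h\in\Lambda^\ell}\,\chi(\beta_\ell(h))$ is zero.
\end{defn}

Uniformity depends only on the leading forms. It implies equidistribution on boxes of side $p$, in the following sense. Let $B^m$ be the compact group of restrictions to $\{0,\ldots,p-1\}^m$ of the graded polynomials $\Z^m\to H$.

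\begin{lemma}\label{lem:equi}
Let $P$ be uniform, let $m\geq0$, and let $F_t$ be a bounded Borel function on $H$ for each $t\in\{0,\ldots,p-1\}^m$. Then
\begin{equation}\label{eq:equi}
\E_{h\in\Lambda^m}\int\prod_tF_t\big(P(T^{t\cdot h}y)\big)\,d\theta(y)=\int_{B^m}\prod_tF_t(b(t))\,db.
\end{equation}
In particular, $P$ sends $\theta^{[n]}$ to the Haar measure of $C^n$ for every $n\geq0$.
\end{lemma}

\begin{proof}
Suppose first that the $F_t$ are characters, and let $\xi(b)=\prod_tF_t(b(t))$. The map $t\mapsto P(T^{t\cdot h}y)$ lies in $B^m$, and the integrand $\Theta(y,h)$ on the left is the value of $\xi$ at this map. If $\xi$ is trivial on $B^m$, both sides equal $1$. Otherwise we must show that $\M\Theta=0$, where $\M=\E_h\int d\theta$.

Let $\ell$ be the largest index such that $\xi$ is non-trivial on the $H_\ell$-valued elements of $B^m$. The components $P_{\ell'}$ with $\ell'>\ell$ then contribute nothing to $\Theta$. In \eqref{eq:newton}, the terms with some $a_i\geq p$ vanish on the box, and the denominators of the other terms are units in $\Zp$. So the $H_\ell$-valued elements of $B^m$ are generated by the maps $t\mapsto t_{i_1}\cdots t_{i_\ell}u$, where $u\in H_\ell$, $0\leq i_1,\ldots,i_\ell\leq m$, and $t_0=1$ by convention. Hence we can fix indices $i_1,\ldots,i_\ell$ for which
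\[
\chi(u)=\prod_tF_t(t_{i_1}\cdots t_{i_\ell}u)
\]
is a non-trivial character of $H_\ell$.

For $\delta\in\Lambda$, let $\tau_0^\delta$ replace $y$ by $T^\delta y$, and for $i\geq1$ let $\tau_i^\delta$ replace $h_i$ by $h_i+\delta$. These maps preserve $\M$, and $\tau_i^\delta$ moves the point $T^{t\cdot h}y$ by $T^{t_i\delta}$. Write $\Delta_i^\delta\Psi=(\Psi\circ\tau_i^\delta)\overline\Psi$. Taking $\ell$ derivatives kills the components of lower degree, so
\[
\Delta_{i_1}^{\delta_1}\cdots\Delta_{i_\ell}^{\delta_\ell}\Theta=\prod_tF_t\big(\beta_\ell(t_{i_1}\delta_1,\ldots,t_{i_\ell}\delta_\ell)\big)=\chi\big(\beta_\ell(\delta_1,\ldots,\delta_\ell)\big).
\]
For bounded $\Psi$ we have the van der Corput inequality $|\M\Psi|^2\leq\E_\delta\M(\Delta_i^\delta\Psi)$. (In the Hilbert space defined by $\M$, the right side is the squared norm of the projection of $\Psi$ to the $\tau_i$-invariant vectors, and these include $1$.) Using it $\ell$ times, together with Jensen's inequality, we get
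\[
|\M\Theta|^{2^\ell}\leq\E_{\delta\in\Lambda^\ell}\,\chi(\beta_\ell(\delta))=0.
\]

This proves \eqref{eq:equi} for trigonometric polynomials. The case $m=0$ shows that $P$ is uniformly distributed in $H$. Both sides of \eqref{eq:equi} are therefore continuous in each $F_t$ for the $L^1(H)$ norm, and the general case follows by approximating one function at a time. For the last claim, take $m=n$ and $F_t=1$ for $t\notin\db n$, and use \eqref{eq:cube} and the surjection $B^n\to C^n$.
\end{proof}

We can now complete the first stage. We use the fact that a factor map onto an ergodic system remains a factor map on almost every ergodic component of its domain.

\begin{proposition}\label{prop:cover}
Let $(X,\mu)$ be an ergodic $\Gamma$-system of order $k$. There exist a graded group $H=H_1\times\cdots\times H_k$, an ergodic $\Lambda$-system $(\Omega,\theta)$, a uniform graded polynomial $P:\Omega\to H$ and a Borel map $\pi:H\to X$ such that $\pi\circ P:\Omega\to X$ is a factor map of $\Lambda$-systems.
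\end{proposition}

\begin{proof}
For $k=0$ the system is trivial. Let $k\geq1$, write $X=Z\times U$ as in Theorem \ref{thm:HK}, and let $H',\Omega',P',\pi'$ be given by induction for $Z$. By Lemma \ref{lem:torsion} we can write $U=H_k/pH_k$, where $H_k$ is a power of $\Zp$.

\smallskip
\emph{Correcting $\phi$ to a polynomial.} Since $I$ is invariant, $I(\bx')=I(\bx'')$ for $\mu^{[k+1]}$-almost every $\bx$. In other words,
\begin{equation}\label{eq:rho}
d^{k+1}\phi(\bx)=\rho_0(\bz),\qquad\text{where }\rho_0(\bz)=\Phi(\bz'')-\Phi(\bz').
\end{equation}
The left side and the measure are invariant under permutations of $v_1,\ldots,v_{k+1}$, hence so is $\rho_0$. By Lemma \ref{lem:equi}, the map $\pi'$ sends the Haar measure of $C^{k+1}(H')$ to the cube measure of $Z$. So $\rho(c)=\rho_0(\pi'\circ c)$ is symmetric almost everywhere, and it satisfies \eqref{eq:concat} by the form of $\rho_0$. Applying Proposition \ref{prop:cob} to each $\F_p$-coordinate of $U$, we obtain a Borel map $F:H'\to U$ with $\rho=d^{k+1}F$.

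Let $\Omega''$ be an ergodic component of the skew product $\Omega'\times U$ with cocycle $\sigma\circ\pi'\circ P'$, chosen so that it has both $\Omega'$ and $X$ as factors. On $\Omega''$ define
\[
Q=\phi-F\circ P'.
\]
The $(k+1)$-dimensional cube measure of $\Omega''$ projects to $\mu^{[k+1]}$, and under $P'$ to the Haar measure of $C^{k+1}(H')$. So \eqref{eq:rho} gives $d^{k+1}Q=0$, and $Q$ is a polynomial of degree at most $k$.

Next let $\chi$ be a non-trivial character of $U$. Then $\E(\chi\circ\phi|Z)=0$, so $\|\chi\circ\phi\|_{U^k}=0$ on $X$, and hence on $\Omega''$. For a character $\psi$ of $H'$, the function $\psi\circ P'$ is a phase polynomial of degree less than $k$, so by \eqref{eq:cube} multiplication by it preserves the $U^k$ seminorm. Approximating $\overline{\chi\circ F}$ in $L^{2^k}(H')$ by linear combinations of characters, we conclude that
\begin{equation}\label{eq:Q}
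\|\chi\circ Q\|_{U^k}=0.
\end{equation}

\smallskip
\emph{Lifting $Q$ to $H_k$.} Let $\mathcal P$ be the compact group of polynomials $\Lambda\to H_k$ of degree at most $k$, with the shift action. By \eqref{eq:newton}, for almost every $y\in\Omega''$ the polynomial $\lambda\mapsto Q(T^\lambda y)$ has lifts in $\mathcal P$. They form a coset of the kernel of reduction modulo $p$. The Haar measures on these cosets define an invariant measure on $\Omega''\times\mathcal P$. Let $(\Omega,\theta)$ be an ergodic component that lives on these cosets and has $\Omega''$ as a factor, and put $P_k(y,q)=q(0)$. This is a polynomial of degree at most $k$ whose reduction modulo $p$ is $Q$.

We check that $P=(P',P_k)$ is uniform; only $P_k$ needs attention. A non-trivial character $\chi$ of $H_k$ has a power $\chi'$ of order exactly $p$, and $\chi'$ is a non-trivial character of $U$. The mean $\E_{h_1}\chi(\beta_k(h))$ is $1$ if the character $h_1\mapsto\chi(\beta_k(h))$ is trivial and $0$ otherwise, so it can only increase when $\chi$ is replaced by $\chi'$. Hence $\|\chi\circ P_k\|_{U^k}\leq\|\chi'\circ Q\|_{U^k}=0$, by \eqref{eq:Q}.

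Finally, define $\pi$ on $H=H'\times H_k$ by $\pi(\eta',\eta_k)=\big(\pi'(\eta'),\,F(\eta')+(\eta_k\bmod p)\big)$. Then $\pi\circ P=(\pi'\circ P',\phi)$, which is the factor map from $\Omega$ to $X$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\noindent Fix an ergodic $\Gamma$-system $(X,\mu)$ of order $k$, take $H,\Omega,P,\pi$ from Proposition \ref{prop:cover}, and put $n=k+1$. Let $s:\Gamma\to\Lambda$ be the section with coordinates in $\{0,\ldots,p-1\}$. Let $K$ be the closed subgroup of $H$ generated by all the elements
\begin{equation}\label{eq:period}
u=\partial_{\gamma_1}\cdots\partial_{\gamma_n}(q\circ s)(\gamma_0),
\end{equation}
where $q:\Lambda\to H$ is a graded polynomial and $\gamma_0,\ldots,\gamma_n\in\Gamma$. By definition, every such map $q\circ s$ becomes a polynomial of degree at most $k$ on $\Gamma$ when reduced modulo $K$. Our task is to show that $\pi$ does not see this reduction.

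Given bounded functions $f_v$ on $X$ for $v\in\db n\setminus\{0\}$, their \emph{dual function} is the conditional expectation $D(x_0)$ of $\prod_{v\neq0}f_v(x_v)$ on $x_0$, with respect to $\mu^{[n]}$. Translates of dual functions are dual functions. The dual functions generate the $\sigma$-algebra of $X$: a bounded function $f$ orthogonal to all of them has $\|f\|_{U^{k+1}}=0$, so it vanishes, because $X$ has order $k$.

\begin{lemma}\label{lem:dual}
If $D$ is a dual function, then $D\circ\pi$ agrees almost everywhere with a continuous $K$-invariant function on $H$.
\end{lemma}

\begin{proof}
A continuous version is unique if it exists. So it suffices to find, for each $u$ as in \eqref{eq:period}, a continuous version that is invariant under $u$.

Choose $r$ with $\gamma_0,\ldots,\gamma_n\in\F_p^r$, and let $m=n+2^nr$. For $v\in\db n$ define the point
\[
t^v=\big(v,(s(A_J(v)))_{J\subseteq\{1,\ldots,n\}}\big)\in\{0,\ldots,p-1\}^m,\quad\text{where } A_J(v)=\gamma_0+\sum_{j\in J}\gamma_j+\sum_{j\notin J}v_j\gamma_j.
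\]
These points have two properties.
\begin{enumerate}
\item[(a)] Modulo $p$ the map $v\mapsto t^v$ is affine, and its first $n$ coordinates are $v$. So for $h\in\Lambda^m$ we have $(t^v-t^0)\cdot h\equiv\sum_{j=1}^nv_j(h_j+h_j^*)$ modulo $p\Lambda$, where the $h_j^*$ depend only on $h_{n+1},\ldots,h_m$.
\item[(b)] Some $b_0\in B^m$ satisfies $b_0(t^0)=u$ and $b_0(t^v)=0$ for all $v\neq0$. Indeed, take $b_0(t',(t_J)_J)=\sum_J(-1)^{n-|J|}q(t_J)$. Its value at $t^0$ is \eqref{eq:period}. If $v_j=1$, then $A_J(v)=A_{J\cup\{j\}}(v)$ for all $J$, so the terms of $b_0(t^v)$ cancel in pairs.
\end{enumerate}

Let $\psi$ be a bounded Borel function on $H$, and write $x=\pi(P(y))$. By Lemma \ref{lem:equi} and the invariance of $\theta$,
\[
\int_{B^m}\psi(b(t^0))\prod_{v\neq0}f_v\big(\pi(b(t^v))\big)\,db=\E_{h\in\Lambda^m}\int\psi(P(y))\prod_{v\neq0}f_v\big(T^{(t^v-t^0)\cdot h}x\big)\,d\theta(y).
\]
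Now $p\Lambda$ acts trivially on $X$, and the means over $h_1,\ldots,h_n$ are the innermost ones and are translation invariant. So by (a) we may replace $(t^v-t^0)\cdot h$ by $v_1h_1+\cdots+v_nh_n$. We may also replace $\psi\circ P$ by its conditional expectation on $X$. By \eqref{eq:cube}, the right side is then
\[
\int\E(\psi\circ P|X)\,D\,d\mu=\int\psi(P(y))\,D(x)\,d\theta(y)=\int_H\psi\cdot(D\circ\pi).
\]
The group $B^m$ is the direct sum of the constants and of $B_*=\{b\in B^m:b(t^0)=0\}$. As $\psi$ was arbitrary, $D\circ\pi$ agrees almost everywhere with
\[
\widetilde D(\eta)=\int_{B_*}\prod_{v\neq0}f_v\big(\pi(\eta+b(t^v))\big)\,db.
\]
For $v\neq0$, the homomorphism $b\mapsto b(t^v)$ maps $B_*$ onto $H$, as one sees from the linear maps $t\mapsto t_j\eta$ with $v_j=1$. Since translation is continuous in $L^1(H)$, the function $\widetilde D$ is continuous. By (b) we have $b_0-u\in B_*$, and the substitution $b\mapsto b+b_0-u$ turns $\widetilde D(\eta+u)$ into $\widetilde D(\eta)$.
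\end{proof}

We now prove Theorem \ref{thm:intro} in a stronger form, corresponding to \cite[Theorem 4.5]{CGSS}. A topological system $Y$ is \emph{topological Abramov of order at most $k$} if its continuous phase polynomials of degree at most $k$ span a dense subspace of $C(Y)$. In that case $(Y,\nu)$ is Abramov of order at most $k$ for every invariant measure $\nu$. Since ergodic invariant measures exist, Theorem \ref{thm:intro} follows from the next result.

\begin{theorem}\label{thm:main}
Let $(X,\mu)$ be an ergodic $\Gamma$-system of order $k$. There is a minimal distal $\Gamma$-system $Y$, topological Abramov of order at most $k$, such that $(X,\mu)$ is a factor of $(Y,\nu)$ for every invariant Borel probability measure $\nu$ on $Y$.
\end{theorem}

\begin{proof}
Choose a countable $\Gamma$-invariant family $\mathcal D$ of dual functions that generates the $\sigma$-algebra. The map $x\mapsto(D(x))_{D\in\mathcal D}$ identifies $\mu$ with an invariant measure on $\mathbb C^{\mathcal D}$, where $\Gamma$ acts by permuting coordinates. By Lemma \ref{lem:dual}, after a change on a null set, $\pi:H\to\mathbb C^{\mathcal D}$ is continuous and $K$-invariant. Its image is the support of $\mu$. So we may assume that $X=\pi(H)$ is a compact metric space on which $\Gamma$ acts continuously.

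Let $W\subseteq H^\Lambda$ be the support of the distribution of $(P(T^\lambda y))_{\lambda\in\Lambda}$. This set is compact and shift-invariant. Every $w\in W$ is a graded polynomial with the same leading forms as $P$, and satisfies
\begin{equation}\label{eq:equiv}
\pi(w(\lambda))=T^\lambda\pi(w(0))\qquad(\lambda\in\Lambda),
\end{equation}
because these are closed conditions that hold almost surely. So $w\mapsto\pi(w(0))$ is a continuous equivariant map from $W$ onto $X$.

It follows that $X$ is uniquely ergodic. Indeed, as $\Lambda$ is amenable, an ergodic measure on $X$ lifts to an ergodic measure on $W$. For the lifted measure the graded polynomial $w\mapsto w(0)$ is uniform, since it has the leading forms of $P$. By Lemma \ref{lem:equi} it is uniformly distributed in $H$, so $\pi(w(0))$ has distribution $\mu$.

Now fix any $w\in W$, and let $g:\Gamma\to H/K$ be $w\circ s$ reduced modulo $K$. This is a polynomial of degree at most $k$. Let $Y\subseteq(H/K)^\Gamma$ be its orbit closure under the shift, and view $\pi$ as a map on $H/K$. By \eqref{eq:equiv}, the identities $\pi(g'(\gamma))=T^\gamma\pi(g'(0))$, for $\gamma\in\Gamma$, hold for $g'=g$. They define a closed invariant set, so they hold for all $g'\in Y$. Thus $g'\mapsto\pi(g'(0))$ is a continuous equivariant map $Y\to X$. By unique ergodicity it sends every invariant probability measure on $Y$ to $\mu$.

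The remaining properties hold for any polynomial orbit closure, as observed in \cite[\S2]{CGSS}, and we include the argument. All elements of $Y$ are polynomials of degree at most $k$. So the functions $g'\mapsto\chi(g'(\gamma))$, with $\chi$ a character of $H/K$, generate a group of continuous phase polynomials of degree at most $k$. This group separates points, so $Y$ is topological Abramov by the Stone--Weierstrass theorem. If $g'\neq g''$ in $Y$, then some iterated derivative of $g'-g''$, possibly of order $0$, is a non-zero constant. All shifts of $g'-g''$ have this same derivative, so they stay away from $0$. Hence $Y$ is distal. Finally, an orbit closure that is distal is minimal \cite[Chapter 8]{Fu}.
\end{proof}

\begin{remark}
The statement in \cite[Theorem 4.5]{CGSS} adds that $Y$ is a $k$-step nilspace system. This holds here for the same reason as there. Every $(k+1)$-dimensional dynamical cube $(g_v)_v$ of $Y$ satisfies $\sum_v(-1)^{|v|}g_v=0$, so each vertex is determined by the others. Thus the regionally proximal relation of order $k$ is trivial on $Y$. By \cite[Theorem 7.14]{GGY}, a minimal system with this property is a $k$-step nilspace when equipped with its dynamical cubes, and $\Gamma$ acts on it by translations.
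\end{remark}

\section{Final remarks and an open question}

\noindent Ackelsberg, Jamneshan and Shalom \cite{AJS} have recently proved that minimal systems of finite order are uniquely ergodic for every countable abelian group. So the measure $\nu$ in Theorem \ref{thm:main} is in fact unique. We did not need this.

The proof never computes the group $K$, and it uses no classification of non-classical polynomials and no theory of their roots. High and low characteristic are treated alike.

The argument does depend on the exponent of $\Gamma$ being prime, most visibly in Lemma \ref{lem:equi}, where $a!$ must be a $p$-adic unit for every $a$ smaller than the side of the box. It therefore does not recover the theorem of \cite{JST3} for general groups of bounded exponent. The following question seems the natural next step.

\begin{question}
Is there an analogue of Lemma \ref{lem:dual} for actions of $\bigoplus_{n\geq1}\Z/p^2\Z$ that yields an equally short construction of Abramov extensions?
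\end{question}

\end{document}
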